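# Optimal noise tolerance in data-driven stabilization of nonlinear systems from a single trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-based stability certificates for nonlinear systems are feasible only if the data are rich compared with the noise. We determine how much noise one experiment of finite duration can tolerate. We give an explicit smooth input with the following property, for every accessible analytic system and every duration: a bounded holomorphic function of size $\varepsilon$ along the trajectory has size at most $\varepsilon^\alpha$ on a whole region. Brownian inputs almost surely have the same property for strongly accessible systems. For polynomial models with $N$ monomials of degree at most $d$, $O(N)$ samples then permit stabilization at noise level $e^{-O(d)}$. In dimension $n\ge2$ no bounded experiment improves on this order, and a fixed multisine or staircase input tolerates at most $O(e^{-cd^n})$. For analytic systems with no known dictionary, a number of samples polylogarithmic in $1/\varepsilon$ suffices, at a noise level $\varepsilon$ polynomial in the stability margin.

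## I. Introduction

A controller computed from noisy data has to work for every system that could have produced them. Whether such a controller exists depends on the experiment. For linear systems, a persistently exciting input gives a full-rank data matrix for every controllable plant [2], and the smallest singular value of this matrix can be bounded [3].

Nonlinear systems present a geometric obstacle. An experiment explores a curve, whereas the controller must work on an open set, and a polynomial of high degree can be extremely small on a curve without being small elsewhere. This paper quantifies the obstacle and finds inputs that reduce it to the unavoidable minimum.

*Related work.* Guo, De Persis and Tesi [1] stabilize unknown polynomial systems by sum of squares (SOS) programs built from noisy data. Their results are conditional on the feasibility of these programs. Later designs [4], [5] and representations [6] also impose conditions on data already recorded.

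Experiment design has been studied for stabilization in the first approximation [7], for rank conditions in special system classes or with several experiments [8], [9], and for noise limits in scalar systems [10]. The closest predecessors of our main theorem are the universal inputs of Sussmann [11] and of Sontag and Wang [12]. These distinguish analytic systems from exact data but come with no estimate under noise. Statistical results [13], [14] treat a fixed dictionary in terms of an excitation constant whose dependence on the dictionary is left open. Kernel-based design [15] needs no dictionary, but requires a data-dependent error bound to be small.

In complex analysis, Diederich and Fornæss [16] constructed a smooth curve that is not pluripolar, while quasianalytic curves are always pluripolar [17]. Our main theorem implies that one input forces the former behavior on every accessible analytic system.

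*Contribution.* Theorem 1 bounds the geometric mean of a holomorphic function along one trajectory from below by a power of its maximum on a region. Its constant does not depend on any dictionary. Two consequences follow.

1. The best noise level at which a bounded experiment guarantees stabilization of degree-$d$ models is $e^{-\Theta(d)}$. Our inputs attain it with a number of samples proportional to the number of monomials. Every fixed piecewise analytic input falls superexponentially short (Theorem 2).
2. Without a dictionary, and with noise on the states as well, the vector field is certified to accuracy $O(\varepsilon^\alpha)$ from $O(\log^{n+m}(1/\varepsilon))$ samples (Theorem 3). This count is optimal even for exact samples at freely chosen points.

*Organization.* Section II states the problem. Section III proves the excitation inequality and derives the stabilization results. Section IV treats the Van der Pol oscillator, and Section V concludes.

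*Notation.*

- $C$ and $c$ are positive constants that may change between lines. Unless stated otherwise they may depend on the plant, the trajectory and the region. They never depend on the dictionary, the noise level or the number of samples.
- $\mathbb D(z,r)$ is the closed complex polydisc with center $z$ and radius $r$. Distances between complex points use the maximum norm.
- $\|h\|_{\mathcal K}=\max_{\mathcal K}|h|$.
- For a plurisubharmonic (psh) function $\varphi$, such as $\log|h|$ with $h$ holomorphic, $M_\varphi(z,r)=\max_{\mathbb D(z,r)}\varphi$. By Hadamard's theorem this is a nondecreasing convex function of $\log r$.

## II. Problem Formulation

Consider the unknown real analytic system
$$\dot x=F(x,u),\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m. \tag{1}$$
Put $z=(x,u)$ and $s=n+m$. For smooth inputs,
$$\dot z=f(z)+E\dot u,\qquad f=\begin{bmatrix}F\\0\end{bmatrix},\quad E=\begin{bmatrix}0\\I_m\end{bmatrix}.$$
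Let $\mathcal L(z)$ be the span at $z$ of the columns of $E$ and of their iterated Lie brackets with $f$ and the columns of $E$. The system is *accessible* at $z$ if $\mathcal L(z)+\mathbb Rf(z)=\mathbb R^s$, and *strongly accessible* if $\mathcal L(z)=\mathbb R^s$. For linear systems the second condition is Kalman's.

An experiment produces one trajectory $z(t)$, $0\le t\le t_*$, sampled at instants $t_1,\dots,t_T$. We call the instants *random* if, given the trajectory, they are independent and uniform on $[0,t_*]$.

For stabilization we assume $F(0)=0$. In the polynomial case, write $F=SZ$, where $Z(z)$ is a known vector of $N$ distinct monomials of degrees between $1$ and $d$. As in [1], the matrix $X_1$ of measured derivatives satisfies
$$X_1=SZ_0+D_0,\qquad D_0D_0^\top\preceq T\varepsilon^2I, \tag{2}$$
where $Z_0$ has columns $Z(z(t_j))$. A model $S'Z$ is *consistent* with the data if it satisfies (2) for some $D_0$.

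A *candidate pair* consists of a $C^1$ positive definite function $V$ with $\mathcal X=\{V\le1\}$ compact, and a $C^1$ feedback $\kappa$ with $\kappa(0)=0$. It has *margin* $\mu>0$ if
$$-2\nabla V(x)F(z)\ge\mu\big(|\nabla V(x)|^2+|z|^2\big),\qquad z=(x,\kappa(x)),\ x\in\mathcal X. \tag{3}$$

**Assumption 1.** System (1) has a candidate pair with margin $\mu>0$.

By converse Lyapunov theory, such a pair exists whenever a smooth feedback makes the origin locally exponentially stable. One can then make $\mathcal X$ contain any given compact subset of the region of attraction. Section IV shows why $\mathcal X$ is taken bounded.

A feedback *stabilizes a system on $\mathcal X$* if the origin is asymptotically stable and attracts $\mathcal X$. A sampled experiment *tolerates* $\varepsilon$ if, for every noise matrix allowed by (2), one feedback stabilizes all consistent models on $\mathcal X$. The problem is to find the largest tolerable noise level, and an experiment that attains it without knowledge of $F$.

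## III. Data-driven stabilization with optimal noise tolerance

### A. An excitation inequality

Let $\chi_1,\chi_2,\dots$ list the functions $e\cos p\theta$ and $e\sin p\theta$ in order of increasing integer $p\ge1$, where $e$ runs through the standard basis of $\mathbb R^m$. Define
$$u^*=\sum_{k\ge1}u_k,\qquad u_k(t)=a_k\sum_{j=1}^k\cos\big(\Omega_kQ_k^{-j}t\big)\,\chi_j(\Omega_kt), \tag{4}$$
$$a_k=2^{-k^5},\qquad\Omega_k=2^{k^3},\qquad Q_k=2^k.$$
This input is $C^\infty$, $2\pi$-periodic and bounded by $1$. It depends only on $m$.

**Theorem 1.** *Let $\mathcal U\subset\mathbb C^s$ be a connected open set containing $z(0)$, and let $\mathcal K\subset\mathcal U$ be compact. Let $u_0\in\mathbb R^m$ and $\sigma\ne0$. Suppose that either*

*(a) $u=u_0+\sigma u^*$ and (1) is accessible at $z(0)$, or*

*(b) $u=u_0+\sigma w$, with $w$ a standard Brownian motion, and (1) is strongly accessible at $z(0)$.*

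*Then, almost surely in case (b), there are an interval $J\subset[0,t_*]$ of positive length with $z(J)\subset\mathcal U$ and a constant $C$ such that*
$$\frac1{|J|}\int_J\log|h(z(t))|\,dt\ \ge\ C\log\|h\|_{\mathcal K} \tag{5}$$
*for every holomorphic function $h$ on $\mathcal U$ with $|h|\le1$.*

In particular, $|h|\le\varepsilon$ along the trajectory implies $|h|\le\varepsilon^{1/C}$ on $\mathcal K$. The duration and the amplitude $|\sigma|$ may be arbitrarily small, and $\mathcal K$ need not be near the trajectory.

We first give the tools common to both cases. Call a psh function $\varphi\le0$ on $\mathcal U$ *normalized* if $\max_{\mathcal K}\varphi=-1$. Inequality (5) is trivial if $\|h\|_{\mathcal K}$ is $0$ or $1$. Otherwise $\log|h|/\log(1/\|h\|_{\mathcal K})$ is normalized. So it suffices to bound $\int_J\varphi(z(t))\,dt$ from below, uniformly over normalized $\varphi$.

On each compact subset of $\mathcal U$ there are $r_0$ and $C$ such that all normalized $\varphi$ satisfy
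$$M_\varphi(z,r_0)\ge-C,\qquad 0\le M_\varphi(z,r)-M_\varphi(z,r')\le C\log(r/r')\quad(r'\le r\le r_0). \tag{6}$$
Indeed, if $\mathbb D(z,4r_0)\subset\mathcal U$ and $z'$ is within $r_0$ of $z$, convexity gives
$$M_\varphi(z',r_0)\le M_\varphi(z,2r_0)\le\tfrac12M_\varphi(z,r_0).$$
For small $r_0$, a bounded number of such steps leads from $z$ to a point where $\varphi=-1$. This proves the first bound. The second follows by comparison with the slope of $M_\varphi$ between $r_0$ and $2r_0$.

The quantity to be controlled is the loss on halving the radius,
$$\Delta_\varphi(z,r)=M_\varphi(z,r)-M_\varphi(z,r/2)\ge0.$$

**Lemma 1.** *Let $J$ be a compact interval with $z(J)\subset\mathcal U$, and let $0<r_{k+1}\le r_k/2$. Suppose that $\int_J\Delta_\varphi(z(t),r_k)\,dt\le b_k$ for all $k\ge k_0$ and all normalized $\varphi$, where $\sum_kb_k\log(r_k/r_{k+1})<\infty$. Then (5) holds.*

*Proof.* By convexity,
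$$M_\varphi(z,r_k)-M_\varphi(z,r_{k+1})\le\Delta_\varphi(z,r_k)\log_2(r_k/r_{k+1}).$$
Integrate along the trajectory and sum from a fixed large index, at which (6) applies. Since $M_\varphi(z,r)$ decreases to $\varphi(z)$ as $r\to0$, monotone convergence gives the claim. ∎

Below, $\langle\cdot\rangle$ is the mean over the real torus $(\mathbb R/2\pi\mathbb Z)^\ell$.

**Lemma 2.** *Let $v\le0$, $v\not\equiv-\infty$, be psh on $\{\xi\in\mathbb C^\ell:|\operatorname{Im}\xi|_\infty<1\}$ and $2\pi$-periodic in each variable. If $6\ell\sqrt\rho\le1$, then*
$$\langle M_v(\cdot,\rho)-v\rangle\le6\ell\sqrt\rho\,\langle|M_v(\cdot,\rho)|\rangle.$$

*Proof.* The function $g(\omega)=\langle v(\cdot+\mathrm i\omega)\rangle$ is convex and nonpositive on the open unit cube. Hence $g(\omega)\le(1-|\omega|_\infty)g(0)$.

At points of $\mathbb D(\xi,\rho)$, the Poisson kernel of $\mathbb D(\xi,\sqrt\rho)$ is at least
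$$\Big(\frac{1-\sqrt\rho}{1+\sqrt\rho}\Big)^\ell\ge1-2\ell\sqrt\rho.$$
Since $v\le0$, the value $M_v(\xi,\rho)$ is at most $1-2\ell\sqrt\rho$ times the mean of $v$ over the distinguished boundary of $\mathbb D(\xi,\sqrt\rho)$. Averaging over real $\xi$ gives
$$\langle M_v(\cdot,\rho)\rangle\le(1-2\ell\sqrt\rho)(1-\sqrt\rho)\,g(0)\le(1-3\ell\sqrt\rho)\,g(0).$$
Thus $\langle M_v(\cdot,\rho)-v\rangle\le3\ell\sqrt\rho\,|g(0)|$ and $|g(0)|\le2\langle|M_v(\cdot,\rho)|\rangle$. ∎

We also use the following consequence of the product formula for $\cos\theta'-\cos\theta$:
$$\mathbb D(\cos\theta,r)\subset\cos\big(\mathbb D(\theta,C\sqrt r)\big),\qquad\theta\in\mathbb R,\ r\le1. \tag{7}$$

### B. The deterministic input

At each scale $k$, we approximate the trajectory by the image of an equidistributed line on a torus under a holomorphic map that covers a neighborhood of the trajectory. Lemma 2 then makes $\Delta_\varphi$ small on average. Averaging subharmonic functions along torus orbits is an idea familiar from [18].

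An affine change of the input coordinate reduces case (a) to $u=u^*$. Fix a large $k$ and omit it from $a_k,\Omega_k,Q_k$. Write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le Ck^CB$ with $C$ independent of $k$. Put
$$P=2\pi Q^k/\Omega,\qquad\delta=2^{-k}/\Omega_{k-1},\qquad\text{so that}\quad P/\delta\le2^{-k^2}.$$
The frequencies of $u_k$ have the form $\Omega(\pm p\pm Q^{-j})$ with $1\le p,j\le k$. They are nonzero multiples of $2\pi/P$. Let $y_0=u_k$, and let $y_{l+1}$ be the primitive of $y_l$ with mean zero. Then $y_l=\tilde O(a\Omega^{-l})$.

Along a trajectory define
$$A(t)=Df(z(t)),\qquad B_0=E,\qquad B_{l+1}=AB_l-\dot B_l. \tag{8}$$
The next two lemmas apply to any analytic system driven by $u^*$ on a compact interval $J$.

**Lemma 3.** *Fix an integer $R\ge0$. For large $k$,*
$$z(t)=\hat z(t)+\sum_{l=0}^R\bar B_l(t)y_l(t)+\tilde O(a\Omega^{-R-1}),\qquad t\in J, \tag{9}$$
*where $\bar B_0=E$. The functions $\hat z$ and $\bar B_l$ are holomorphic within distance $4\delta$ of $J$. There they and their first two derivatives are bounded uniformly in $k$. As $k\to\infty$, $\hat z\to z$ in $C^1(J)$ and $\bar B_l\to B_l$ uniformly on $J$.*

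*Proof.* Let $\bar u=\sum_{j<k}u_j$. Let $\bar z=(\bar x,\bar u)$ be the corresponding trajectory, with $\bar x=x$ at the left endpoint of $J$. Gronwall's inequality gives $z-\bar z=\tilde O(a)$. Define $\bar A$ and $\bar B_l$ by (8) along $\bar z$.

Put $e_0=z-\bar z-E(u-\bar u)$. Both $a^2$ and $a_{k+1}$ are at most $a\Omega^{-R-1}$ for large $k$, so
$$\dot e_0=f(z)-f(\bar z)=\bar A(e_0+Ey_0)+\tilde O(a\Omega^{-R-1}).$$
For $e_1=e_0-\sum_{l=1}^{R+1}\bar B_ly_l$, recursion (8) makes the sum telescope:
$$\dot e_1=\bar Ae_1+\bar B_{R+2}y_{R+1}+\tilde O(a\Omega^{-R-1}).$$
Hence $e_1=e_2+\tilde O(a\Omega^{-R-1})$, where $\dot e_2=\bar Ae_2$ and $e_2$ has the same initial value as $e_1$, which is $\tilde O(a/\Omega)$. This gives (9) with $\hat z=\bar z+e_2$.

The frequencies of $\bar u$ are at most $k\Omega_{k-1}$. So each derivative of $\bar u$ is bounded on $|\operatorname{Im}t|\le4\delta$, uniformly in $k$. Since $\delta\to0$, the holomorphic existence theorem extends $\bar z$ and $e_2$ to the discs of radius $4\delta$ centered in $J$. Their differential equations and (8) give the stated bounds. The limits follow from $\bar u\to u^*$ in $C^\infty$. ∎

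**Lemma 4.** *If $H$ is analytic near $z(J)$ and $H(z(t))=0$ on $J$, then $\partial_uH(z(t))=0$ on $J$.*

*Proof.* Put $g_0=H\circ\hat z$ and $g_1=\partial_uH\circ\hat z$. Lemma 3 with $R=0$ gives
$$g_0(t)+g_1(t)u_k(t)=\tilde O(a/\Omega).$$
Fix an interior point $t_0$ of $J$. On $[t_0,t_0+k^4P]$, replace $g_0,g_1$ by their Taylor polynomials at $t_0$ of degree less than $k^4$. By Cauchy's estimates the error is at most $C(k^4P/\delta)^{k^4}\le a/\Omega$.

Given a basis vector $e$, choose $j$ with $\chi_j=e\cos\theta$, and put $\nu=\Omega(1+Q^{-j})$. The coefficient of $\exp(\mathrm i\nu t)$ in $u_k$ is $ae/4$. Multiply the displayed relation by $\exp(-\mathrm i\nu t)$. Then integrate against the law of $t_0$ plus a sum of $k^4$ independent uniform variables on $[0,P]$.

The Fourier transform of this law vanishes to order $k^4$ at the nonzero multiples of $2\pi/P$, so only the frequency $\nu$ survives. Since $\dot g_1$ is bounded, we obtain $g_1(t_0)e=\tilde O(\Omega^{-1}+P)$. Now let $k\to\infty$. ∎

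The next lemma parallels the existence of nonsingular controls [19].

**Lemma 5.** *In case (a), there are an integer $R$ and a compact interval $J\subset[0,t_*]$ with $z(J)\subset\mathcal U$ on which $[\dot z\ \ B_0\ \cdots\ B_R]$ has rank $s$.*

*Proof.* Take an open interval near $0$ on which $z(t)\in\mathcal U$ and accessibility holds. Let $\mathcal S(t)$ be the span of the columns of all $B_l(t)$, and choose $t_0$ in this interval where its dimension is maximal. Near $t_0$ the dimension is constant, and $B_0,\dots,B_R$ span $\mathcal S(t)$ for some $R$.

If $\Pi$ is a fundamental matrix of $A$, then $\frac d{dt}(\Pi^{-1}B_l)=-\Pi^{-1}B_{l+1}$. The subspace $\Pi^{-1}\mathcal S$ thus contains the derivatives of a smooth basis, so it is constant near $t_0$.

Let $\lambda(t_0)$ be orthogonal to $\mathcal S(t_0)$ and to $\dot z(t_0)$, and continue it by $\dot\lambda=-A^\top\lambda$. Then $\lambda^\top E=0$ near $t_0$. The pair $(x,\lambda)$ is the state of an analytic system driven by $u^*$, so Lemma 4 applies to it.

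Suppose that an analytic vector field $Y$ satisfies $\lambda^\top Y(z)=0$ near $t_0$. Lemma 4 gives $\lambda^\top\partial_uY=0$, which covers the brackets of $Y$ with the columns of $E$. Differentiation in time gives
$$0=\lambda^\top[f,Y]+\lambda^\top(\partial_uY)\dot u=\lambda^\top[f,Y].$$
By induction, $\lambda(t_0)$ is orthogonal to $\mathcal L(z(t_0))$. It is also orthogonal to $f=\dot z-E\dot u$, so it is zero. The rank condition therefore holds at $t_0$, and hence nearby. ∎

*Proof of Theorem 1(a).* Take $J$ and $R$ from Lemma 5, and put
$$r=r_k=a\Omega^{-R}Q^{-2},\qquad\rho=Q^{-1/3}.$$
Choose a multiple $\delta'$ of $P$ in $[\delta/2,\delta]$, and consider a window $I=[t_0-\delta',t_0+\delta']\subset J$.

*Step 1: a holomorphic parametrization.* Let $\Phi(t,y)=\hat z(t)+\sum_{l=0}^R\bar B_l(t)y_l$, with $y=(y_0,\dots,y_R)$ now a free variable. For $\xi=(\psi,\theta_0,\dots,\theta_k)$, define
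$$Y_l(\xi)=a\Omega^{-l}\sum_{j=1}^k\cos\theta_j\;\chi_j^{(-l)}(\theta_0),\qquad\Psi(\xi)=\Phi\big(t_0+\delta'\cos\psi,\,Y(\xi)\big),$$
where $\chi_j^{(-l)}$ is the $l$th primitive with mean zero. On $|\operatorname{Im}\xi|_\infty<1$ we have $Y=\tilde O(ae^k)$ and $D\Psi=\tilde O(\delta+ae^k)$. For large $k$, the map $\Psi$ therefore sends this strip into $\mathcal U$ and is $1$-Lipschitz on it.

For $t\in I$, put
$$\xi(t)=\Big(\arccos\frac{t-t_0}{\delta'},\ \Omega t,\ \frac{\Omega t}Q,\ \dots,\ \frac{\Omega t}{Q^k}\Big).$$
Since $(p\pm Q^{-j})^{-l}=p^{-l}+O(1/Q)$,
$$y_l(t)=Y_l(\xi(t))+\tilde O(a\Omega^{-l}/Q). \tag{10}$$

*Step 2: the parametrization covers a neighborhood.* We claim that
$$\mathbb D(z(t),r)\subset\Psi\big(\mathbb D(\xi(t),\rho)\big),\qquad t\in I. \tag{11}$$
By Lemmas 3 and 5, the Jacobian of $\Phi$ at $(t,y(t))$ has a uniformly bounded right inverse, and the second derivatives of $\Phi$ are uniformly bounded. The error in (9) is less than $r$, and $r/\delta\to0$. By the inverse function theorem, each point of $\mathbb D(z(t),r)$ equals $\Phi(t',y')$ for some complex $(t',y')$ within $Cr$ of $(t,y(t))$. Using (10),
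$$y_l'-Y_l(\xi(t))=\tilde O(a\Omega^{-l}/Q),\qquad|t'-t|/\delta'\le1/Q.$$

Keep $\theta_0$ fixed. The complex span of the first $2m(R+1)$ functions $\chi_j$ contains $e\exp(\mathrm ip\theta)$ for every basis vector $e$ and $1\le p\le R+1$. Their primitives of orders $0,\dots,R$ produce the fixed invertible Vandermonde matrix $((\mathrm ip)^{-l})$. We can therefore turn $Y(\xi(t))$ into $y'$ by changing the corresponding coefficients $\cos\theta_j$ by $\tilde O(1/Q)$. Likewise we reach $t'$ by changing $\cos\psi$ by at most $1/Q$. By (7), the angles move by $\tilde O(Q^{-1/2})$, which is less than $\rho$. This proves (11).

*Step 3: a pointwise bound.* Let $\varphi$ be normalized and put $v=\varphi\circ\Psi$. By (11), there is $\tilde\xi\in\mathbb D(\xi(t),\rho)$ with $\Psi(\tilde\xi)=z(t)$. Let $\xi'$ be any real point within $\rho$ of $\xi(t)$. Using (11), the Lipschitz bound and convexity, we obtain
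$$\begin{aligned}\Delta_\varphi(z(t),r)&\le M_v(\tilde\xi,2\rho)-M_v(\tilde\xi,r/2)\\&\le\log_2(4\rho/r)\,\big[M_v(\tilde\xi,4\rho)-M_v(\tilde\xi,2\rho)\big]\\&\le\log_2(4\rho/r)\,\big[M_v(\xi',6\rho)-v(\xi')\big].\end{aligned} \tag{12}$$

*Step 4: averaging.* Divide $I$ into intervals of length $P$, and the $\theta$-torus into cubes of side $2\pi/Q$. Since $\theta_j(t)/2\pi=Q^{k-j}t/P$, the cube containing $\theta(t)$ records the first $k+1$ base-$Q$ digits of $t/P$ modulo $1$. During each period, $\theta(t)$ thus spends equal time in every cube.

Choose $t$ uniformly in $I$, and then $(t',\theta')$ uniformly in the product cell containing $(t,\theta(t))$. The pair $(t',\theta')$ is uniform on the product of $I$ and the torus. The point $\xi'=(\arccos((t'-t_0)/\delta'),\theta')$ is within $\rho$ of $\xi(t)$ modulo $2\pi$. Its density relative to the uniform law on the $(k+2)$-torus is at most $\pi$.

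Every cell is visited. So, up to periods and the symmetry $\psi\mapsto-\psi$, every real $\xi$ is within $\rho$ of some $\xi(t)$. By (11) and (6), $M_v(\xi,6\rho)\ge-C\log(1/r)$ for all real $\xi$. Averaging (12) and applying Lemma 2 gives
$$\frac1{|I|}\int_I\Delta_\varphi(z(t),r)\,dt\le Ck\sqrt\rho\,\log^2(1/r)\lesssim2^{-k/6}.$$
Such windows cover $J$ with total length at most $2|J|$. Since $\log(r_k/r_{k+1})=O(k^4)$, Lemma 1 applies. ∎

### C. The random input

We use two published results.

*Density bound* [20, Cor. 3.25]. Consider a diffusion whose coefficients are smooth and bounded together with all their derivatives. Suppose that finitely many of the noise fields and their iterated brackets with the noise and drift fields span $\mathbb R^s$ uniformly. Then, for starting points in a compact set, the transition density at time $\tau\le1$ is at most $C\tau^{-C}$.

*Demailly's approximation* [21, Prop. 3.1]. Let $\varphi$ be psh on an open polydisc and let $K\ge1$. Let $(h_j)$ be an orthonormal basis of the holomorphic functions that are square integrable with weight $e^{-2K\varphi}$, and put $\Theta_\varphi=\sum_j|h_j|^2$. With $C$ independent of $K$ and $\varphi$, and for $r\le1$ smaller than the distance from $z$ to the boundary,
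$$\varphi(z)-\frac CK\le\frac{\log\Theta_\varphi(z)}{2K}\le M_\varphi(z,r)+\frac{C\log(2/r)}K. \tag{13}$$

*Proof of Theorem 1(b).* Let $\mathcal B$ be a closed real cube with center $z(0)$ and half-side $b$. Take $b$ so small that $\mathbb D(z(0),8b)\subset\mathcal U$ and strong accessibility holds on the doubled cube. Let $t_{\mathcal B}>0$ be the exit time from $\mathcal B$, and put $r_k=2^{-k}$.

*Step 1: one function.* Cut off the drift outside a neighborhood of the doubled cube. Add noise fields that vanish on $\mathcal B$ and form the standard basis outside the doubled cube. The density bound applies to this modified process, which agrees with $z$ until $t_{\mathcal B}$.

Let $\varphi$ be normalized. Apply Lemma 2 to $v(\xi)=\varphi\big(z(0)+b(\cos\xi_1,\dots,\cos\xi_s)\big)$ with $\rho=C\sqrt{r_k}$. Lebesgue measure on $\mathcal B$ is dominated by a multiple of the image of the uniform law on the torus. So (6) and (7) give
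$$\int_{\mathcal B}\Delta_\varphi(z,r_k)\,dz\le Ck2^{-k/4}.$$

Put $\tau=k^{-8s-9}$ and $g(t)=\mathbf 1_{\{t<t_{\mathcal B}\}}\Delta_\varphi(z(t),r_k)$. By (6), $0\le g\le C$. Given the past up to time $t$, the mean of $g(t+\tau)$ is at most $C\tau^{-C}k2^{-k/4}\le k^{-2}$ for large $k$.

For each offset $t\in[0,\tau)$ and each $\lambda>0$, Hoeffding's lemma applied successively gives
$$\mathbb E\exp\Big(\lambda\tau\sum_{j=1}^{1/\tau-1}g(t+j\tau)\Big)\le\exp(\lambda k^{-2}+C\lambda^2\tau).$$
By Jensen's inequality over the offset, the same bound holds for $\mathbb E\exp(\lambda\int_\tau^1g)$. Optimizing in $\lambda$ yields
$$\mathbb P\Big(\int_0^1g>3k^{-2}\Big)\le\exp(-ck^{8s+5}). \tag{14}$$

*Step 2: all functions.* Use (13) on the polydisc of radius $8b$, with $K=k^3$ and $r=r_k/k^2$. Together with (6), it gives
$$\Big|M_\varphi(z,r')-\frac1{2K}\log\max_{\mathbb D(z,r')}\Theta_\varphi\Big|\le Ck^{-2},\qquad z\in\mathcal B,\quad r'\in\{r_k,r_k/2\}.$$
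In particular, these maxima are at least $\exp(-C_1k^4)$ for a fixed $C_1$.

Since $\varphi\le0$, inequality (13) also bounds $\Theta_\varphi$ on $\mathbb D(z(0),4b)$, independently of $K$ and $\varphi$. By Cauchy–Schwarz, the same bound holds for the holomorphic function $\sum_jh_j(z)\overline{h_j(\bar\zeta)}$ of $2s$ variables. Keep its Taylor coefficients of order at most $Ck^4$, rounded to accuracy $\exp(-Ck^4)$. For suitable $C$, they determine $\Theta_\varphi$ on $\mathbb D(z(0),2b)$ to within $\frac14\exp(-C_1k^4)$.

There are at most $\exp(Ck^{8s+4})$ such lists of rounded coefficients. Two normalized functions with the same list have values of $\Delta_\varphi(\cdot,r_k)$ within $Ck^{-2}$ of each other on $\mathcal B$. Apply (14) to one representative of each list, and use the Borel–Cantelli lemma. Almost surely, $\int_0^1g\le Ck^{-2}$ for all large $k$ and all normalized $\varphi$ simultaneously. Lemma 1 applies with $J=[0,\min(1,t_*,t_{\mathcal B})]$. ∎

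### D. Noise tolerance for polynomial systems

We pass from (5) to finitely many samples by the small-ball method [22].

**Corollary 1.** *Under the hypotheses of Theorem 1, take $T\ge C(N+\log(1/\eta))$ random instants. With probability at least $1-\eta$, every real polynomial $p=\zeta^\top Z$ with $|p|\le1$ on $\mathcal U$ satisfies*
$$\frac1T\sum_{j=1}^Tp(z(t_j))^2\ge c\,\|p\|_{\mathcal K}^{C}. \tag{15}$$
*In particular, with probability at least $1-\eta$,*
$$Z_0Z_0^\top\succeq T\,C^{-d}I_N. \tag{16}$$

*Proof.* By (5) and Markov's inequality, $|p(z(t))|\ge\|p\|_{\mathcal K}^{2C}$ on at least half of $J$. A random instant falls in this set with probability at least $|J|/2t_*$.

Sets of the form $\{t:|\zeta^\top Z(z(t))|\ge b\}$ are preimages of unions of two half-spaces of $\mathbb R^N$, so their Vapnik–Chervonenkis dimension is $O(N)$. For the stated $T$, the uniform law of large numbers [23] puts all their empirical frequencies within $|J|/4t_*$ of their probabilities, except with probability $\eta$. This proves (15).

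For (16), let $\mathcal K$ be the closed unit polydisc and $\mathcal U$ a larger polydisc containing $z(0)$. If $|\zeta|=1$, then $\|\zeta^\top Z\|_{\mathcal K}\ge1$ by Parseval's identity, while $|\zeta^\top Z|\le C^d$ on $\mathcal U$. Apply (15) to $C^{-d}\zeta^\top Z$. ∎

Inequality (16) supplies, with a quantitative bound, the rank condition discussed in [1, Remark 2].

Call an input *piecewise analytic* if $[0,t_*]$ splits into finitely many intervals, on each of which it agrees with a function analytic near the closure. This includes all finite multisines, chirps, splines and staircases.

**Theorem 2.** *Let $F$ be a polynomial of degree $d_0$ satisfying Assumption 1. Let $Z$ contain all monomials of degrees $1$ to $d$, where $d\ge d_0$. If $F$ is input-affine, $Z$ may be restricted to the monomials affine in $u$.*

*(i) Under the hypotheses of Theorem 1, take $T\ge C(N+\log(1/\eta))$ random instants. With probability at least $1-\eta$, the experiment tolerates every $\varepsilon\le\mu C^{-d}$.*

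*(ii) Let $n\ge2$, and fix $t_*$ and a bounded subset of $\mathbb R^s$. No experiment of duration $t_*$ that stays in this set tolerates $\varepsilon\ge Ce^{-cd}$. The constants are independent of the input and the sampling instants, which may be chosen with knowledge of $F$ and $d$.*

*(iii) Let $n\ge2$, and fix a trajectory with a piecewise analytic input. However it is sampled, it does not tolerate $\varepsilon\ge Ce^{-cd^n}$.*

*Proof.* (i) A consistent model $F'=S'Z$ satisfies $\|(S'-S)Z_0\|\le2\varepsilon\sqrt T$. By (16), $\|S'-S\|\le C^d\varepsilon$. On the graph of $\kappa$ over $\mathcal X$ we have $|Z(z)|\le C^d|z|$. For the stated $\varepsilon$, it follows that $|F'(z)-F(z)|\le\mu|z|/2$ there. Thus $F'$ satisfies (3) with margin $\mu/2$, and $\kappa$ stabilizes it on $\mathcal X$.

For (ii) and (iii), we construct a polynomial $p(x)$ of degree at most $d-d_0$ that is small along the trajectory and equals $1$ at some $x^*\in\mathcal X\setminus\{0\}$. The model
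$$F'=(1-p)F$$
has $F'(x^*,u)=0$ for all $u$, so no feedback stabilizes it on $\mathcal X$. It is input-affine if $F$ is. When the actual noise is zero, it is consistent as soon as $\varepsilon\ge C\max_t|p(x(t))|$.

(ii) The curves $x(\cdot)$ have uniformly bounded length, so their $b$-neighborhoods have volume $O(b^{n-1})$. The set $\mathcal X$ has nonempty interior. For a fixed small $b$, some $x^*\in\mathcal X\setminus\{0\}$ is therefore at distance at least $b$ from the curve. Let $L$ be a uniform bound on $|x(t)-x^*|$, and take
$$p(x)=\big(1-|x-x^*|^2/L^2\big)^{\lfloor(d-d_0)/2\rfloor}.$$
Along the curve, $|p|\le Ce^{-cd}$.

(iii) We use an interpolation argument of the kind applied to analytic curves in [24]. Cover $[0,t_*]$ by finitely many intervals such that, on each, $x$ extends to a bounded holomorphic function on the concentric disc of twice the radius.

For large $d$, the polynomials of degree at most $d-d_0$ with $p(0)=0$ form a space of dimension at least $cd^n$. So there is a nonzero such $p$ for which $p(x(t))$ vanishes to order at least $c'd^n$ at every center. Scale it so that $\max_{\mathcal X}|p|=p(x^*)=1$. Then $x^*\ne0$.

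By Bernstein's growth inequality, a polynomial of degree $d$ bounded by $1$ on a real ball is bounded by $C^d$ on any fixed bounded complex set. Schwarz's lemma now gives
$$|p(x(t))|\le C^d2^{-c'd^n}\le Ce^{-cd^n}.$$
Small $d$ are covered by taking $p=1$ and enlarging $C$. ∎

**Remark 1** (Global stabilization). Suppose that a feedback globally stabilizes all models $S'Z$ with $\|S'-S\|\le\mu$, for some monomial dictionary $Z$. The proof of (i) shows that it globally stabilizes all consistent models when $\varepsilon\le\mu C^{-d}$.

### E. Data-driven stabilization without a dictionary

The constant in (5) does not depend on the degree. We can therefore let the degree grow as the noise decreases.

**Assumption 2.** After scaling the variables, $F(z)=\sum_{|\beta|\ge1}F_\beta z^\beta$ with $\sum_\beta|F_\beta|^2\le\Gamma^2$ for a known $\Gamma$. The trajectory and its measured samples lie in $\mathcal C=[-\frac12,\frac12]^s$. Both $z(t_j)$ and $\dot x(t_j)$ are measured with errors of norm at most $\varepsilon\le\frac12$.

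If $F$ is entire, any bounded region can be scaled into $\mathcal C$ in this way.

Let $Z$ contain all monomials of degrees $1$ to $d=\lceil2\log(1/\varepsilon)\rceil$, and let $SZ$ be the truncation of $F$. Form $Z_0$ from the *measured* samples. By Cauchy–Schwarz, there is a computable constant $c_s$, depending only on $s$, with the following properties.

- Every power series with coefficient norm at most $\Gamma$ is bounded by $c_s\Gamma$ on $\mathbb D(0,\frac34)$ and is $c_s\Gamma$-Lipschitz on $\mathcal C$.
- The truncation error satisfies $|F(z)-SZ(z)|\le c_s\Gamma\varepsilon|z|$ on $\mathcal C$.

Hence the columns of $X_1-SZ_0$ have norm at most $\bar\varepsilon=\big(1+(1+\sqrt s)c_s\Gamma\big)\varepsilon$. Define the regularized least-squares estimate and, as in kernel methods, an error bound:
$$G=\frac{Z_0Z_0^\top}T+\frac{\bar\varepsilon^2}{\Gamma^2}I,\qquad\hat S=\frac{X_1Z_0^\top}TG^{-1},$$
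$$q(z)=4\bar\varepsilon^2Z(z)^\top G^{-1}Z(z)+2\bar\varepsilon^2|z|^2.$$

**Theorem 3.** *Let Assumption 2 hold, and consider candidate pairs with $z=(x,\kappa(x))\in\mathcal C$ for all $x\in\mathcal X$.*

*(i) For any experiment, if some $\gamma>0$ satisfies*
$$-2\nabla V\,\hat SZ(z)-\gamma\big(|\nabla V|^2+|z|^2\big)-q(z)/\gamma\ge0\quad\text{on }\mathcal X, \tag{17}$$
*then $\kappa$ stabilizes (1) on $\mathcal X$.*

*(ii) Under the hypotheses of Theorem 1, there is $\alpha>0$, independent of $\varepsilon$, with the following property. For $T\ge C(\log^s(1/\varepsilon)+\log(1/\eta))$ random instants, with probability at least $1-\eta$ and for all admissible measurement errors,*
$$|F(z)-\hat SZ(z)|^2\le q(z)\le C\varepsilon^{2\alpha}|z|^2\quad\text{on }\mathcal C. \tag{18}$$
*In that event, every such pair with margin $\mu$ satisfies (17) with $\gamma=\mu/4$, provided that $\varepsilon\le c\mu^{1/\alpha}$.*

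*Proof.* (i) The matrix $\hat S$ minimizes
$$\mathcal J(S')=\|X_1-S'Z_0\|_F^2/T+(\bar\varepsilon/\Gamma)^2\|S'\|_F^2.$$
Therefore $\|(S-\hat S)G^{1/2}\|_F^2=\mathcal J(S)-\mathcal J(\hat S)\le2\bar\varepsilon^2$. Adding the truncation error gives the first inequality in (18), for any data. By Young's inequality,
$$2|\nabla V(F-\hat SZ)|\le\gamma|\nabla V|^2+q/\gamma. \tag{19}$$
So (17) implies $2\dot V\le-\gamma|z|^2$ on $\mathcal X$.

(ii) We have
$$\bar\varepsilon\,\big(Z(z)^\top G^{-1}Z(z)\big)^{1/2}=\max\{\zeta^\top Z(z):\ \zeta^\top G\zeta\le\bar\varepsilon^2\}.$$
Take such a $\zeta$ and put $p=\zeta^\top Z$. Then $|\zeta|\le\Gamma$, and the root mean square of $p$ over the measured samples is at most $\bar\varepsilon$. By the Lipschitz bound, its root mean square over the true samples is at most $C\varepsilon$.

Apply (15) to $p/(c_s\Gamma)$, with $\mathcal U$ the interior of $\mathbb D(0,\frac34)$ and $\mathcal K=\mathbb D(0,\frac12)$. This is permitted because $N\le C\log^s(1/\varepsilon)$. We obtain $\|p\|_{\mathcal K}\le C\varepsilon^\alpha$. Since $p(0)=0$, Schwarz's lemma gives $|p(z)|\le C\varepsilon^\alpha|z|$ on $\mathcal C$. This proves (18).

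Finally, by (3) and (19) with $\gamma=\mu/4$, the left side of (17) is at least $\frac34\mu|z|^2-8q(z)/\mu$. This is nonnegative for the stated $\varepsilon$. ∎

**Remark 2** (Checking the certificate). Condition (17) involves only the data, $\Gamma$ and $\varepsilon$. The constants of Theorem 1 need not be known. For polynomial $V$ and $\kappa$, it is a polynomial inequality and admits SOS relaxations like those in [1]. We do not claim that the joint search for $V$ and $\kappa$ is convex.

**Remark 3** (No derivative measurements). For both inputs, $\dot x$ is Hölder continuous. A difference quotient of two noisy states taken $\sqrt\varepsilon$ apart therefore estimates $\dot x$ to within a power of $\varepsilon$. So Theorem 3 also holds with input and state measurements alone, with a smaller $\alpha$.

**Remark 4** (Optimality of the sample count). Suppose that the bound $\Gamma$ is strict. For any $T$ points, counting dimensions gives a polynomial with unit coefficient norm and degree at most $CT^{1/s}$ that vanishes at these points and at the origin. By Bernstein's growth inequality and Parseval's identity, its maximum modulus on $\mathcal C$ is at least $\exp(-CT^{1/s})$. Adding a fixed small multiple of it to one component of $F$ leaves the sampled values unchanged. Certifying accuracy $\varepsilon^\alpha$ from such values therefore requires $T\ge c\log^s(1/\varepsilon)$, even if they are exact and the points are chosen freely.

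## IV. Example

The benchmark in [1] is the Van der Pol oscillator
$$\dot x_1=x_2,\qquad\dot x_2=-x_1+(1-x_1^2)x_2+u.$$
Here $E=(0,0,1)^\top$, $[f,E]=(0,-1,0)^\top$ and $[f,[f,E]]=(1,1-x_1^2,0)^\top$, so the system is strongly accessible everywhere.

The feedback $\kappa(x)=-(2-x_1^2)x_2$ and the function $V_0=3x_1^2+2x_1x_2+2x_2^2$ give $\dot V_0=-2|x|^2$. Assumption 1 therefore holds on every ellipse $\mathcal X=\{V_0\le b\}$.

Suppose the designer knows only that the plant is input-affine and has degree at most $d$. Theorem 2 gives the following comparison.

| Experiment | Samples | Tolerated noise |
|---|---|---|
| $u=\sin t$, as in [1] | any number | at most $Ce^{-cd^2}$ |
| $u=\sigma u^*$ or $u=\sigma w$ | $O(d^2)$ | at least $C^{-d}$ |
| any, with fixed duration and bounds | any number | at most $Ce^{-cd}$ |

The region must be bounded. With zero actual noise and any bound $\varepsilon>0$, the model whose first equation is
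$$\dot x_1=x_2+\lambda x_1(x_1^2+x_2^2)$$
is consistent for small $\lambda>0$. For $x_1>(2\lambda)^{-1/2}$ it satisfies $\dot x_1\ge\lambda x_1^3-1/(4\lambda x_1)>0$, whatever the input. So, with the full cubic dictionary, no bounded experiment guarantees global stabilization at a positive noise level.

## V. Conclusion

One short trajectory of an accessible analytic system can determine the dynamics on a whole region with Hölder stability. A single explicit input achieves this for all such systems, and a Brownian input does so almost surely for each strongly accessible one. For polynomial models of degree $d$ in dimension $n\ge2$, the resulting noise tolerance $e^{-\Theta(d)}$ is optimal, and no fixed piecewise analytic input attains it.

The results concern orders of growth in the degree and the noise level. Our constants depend on the plant, and those obtained for $u^*$ are far too large for numerical use. It remains to find sharp constants for random inputs, and to treat disturbances that enter the dynamics during the experiment.
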